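\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{cor}{Corollary}
\renewcommand{\thecor}{A\arabic{cor}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathsf m}
\newcommand{\Pj}{\mathsf P}
\newcommand{\ud}{\overline{\mathrm d}}
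\newcommand{\eps}{\varepsilon}

\title{\bfseries An infinite Szemer\'edi theorem along functions from a Hardy field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, within a large class of functions from a Hardy field, the families $f_1,\dots,f_k$ for which every set of positive upper density contains a translate of an infinite configuration
\[
\{b_j,\ b_j+[f_1(b_i)],\ \dots,\ b_j+[f_k(b_i)] : i<j\}.
\]
Kra, Moreira, Richter and Robertson asked for such an infinite form of the polynomial Szemer\'edi theorem, and Ackelsberg showed that it fails for every nonlinear integer polynomial. We prove that the only obstructions are of the type found by Straus and Ackelsberg, and that they can be checked one function at a time. The functions may be linearly dependent, and they may mix real polynomials with non-polynomial terms. For example, if $A\subset\N$ has positive upper density and $k\in\N$, then
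\begin{itemize}
\item for every non-integer $c>1$ there are $a$ and $b_1<b_2<\cdots$ such that $a+b_j+l\lfloor b_i^c\rfloor\in A$ for all $i<j$ and $0\le l\le k$;
\item for all but countably many $c>1$ there are $b_1<b_2<\cdots$ such that $b_j+\sum_{i<j}l_i\lfloor b_i^c\rfloor\in A$ for all $j$ and all $0\le l_i\le k$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

This paper proves an infinite version of Szemer\'edi's theorem in which the common differences are given by nonlinear functions. For families drawn from a class that contains all sums of powers $t^c$ with $c\ge1$, we give a necessary and sufficient condition for such a theorem to hold. This settles, for that class, a problem left by a question of Kra, Moreira, Richter and Robertson \cite{KMRRp} and the counterexamples of Ackelsberg \cite{A1}.

\subsection{Combinatorial results}

Write $\ud(A)=\limsup_N|A\cap[1,N]|/N$ for the upper density of $A\subset\N$. Write $[u]=\lfloor u+\frac12\rfloor$ for the integer nearest to $u$, and $\|u\|=|u-[u]|$.

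\begin{definition}
A family $f_1,\dots,f_k\colon\N\to\R$ is \emph{density regular} if for every $A\subset\N$ with $\ud(A)>0$ there are $a\in\Z$ and positive integers $b_1<b_2<\cdots$ such that
\begin{equation}\label{pattern}
a+\{b_j,\ b_j+[f_1(b_i)],\ \dots,\ b_j+[f_k(b_i)] : i<j\}\subset A .
\end{equation}
\end{definition}

For the single function $f_1(t)=t$, density regularity is the $B+B+t$ problem of Erd\H{o}s, solved by Kra, Moreira, Richter and Robertson \cite{KMRR}. They went on to treat sums with any bounded number of terms \cite{KMRRf}. Hern\'andez then obtained a common extension of that result and Szemer\'edi's theorem, which includes the following.

\begin{theorem}[\cite{He}]\label{thm:He}
For every $k$ the family $t,2t,\dots,kt$ is density regular.
\end{theorem}

In view of the polynomial Szemer\'edi theorem \cite{BL}, Kra, Moreira, Richter and Robertson asked whether families of integer polynomials with zero constant term are density regular \cite[Questions 3.13, 3.15 and the ensuing discussion]{KMRRp}. The answer is negative.

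\begin{theorem}[{\cite[Theorem 1.5]{A1}}]\label{thm:Ack}
No integer-valued polynomial of degree at least $2$ is density regular.
\end{theorem}

Li and Su \cite{LS} showed more generally that only linear integer polynomials give rise to ordered sumsets in all dense sets. On the other hand, Ackelsberg \cite{A2} proved a positive result for a single polynomial when $\N$ is replaced by $\Q$. He also asked whether any superlinear function can play the role of the squares in $\N$ \cite[Question 5.2]{A1}.

Finite configurations $\{a,a+[f_1(n)],\dots,a+[f_k(n)]\}$ are known to occur in dense sets for very general families from a Hardy field, by work of Frantzikinakis and Wierdl \cite{FW}, Frantzikinakis \cite{F10}, and Bergelson, Moreira and Richter \cite{BMR}. This leads to the problem that we address.

\begin{question}\label{q:main}
Is there a nonlinear version of Theorem~\ref{thm:He} in $\N$? Which finite families of functions from a Hardy field are density regular?
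\end{question}

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. As in \cite{Ts}, we fix a Hardy field $\mathcal H$ that contains the logarithmico-exponential functions and is closed under composition and compositional inversion. Germs are extended arbitrarily to small arguments.

\begin{definition}
A finite-dimensional vector space $V\subset\mathcal H$ of functions of polynomial growth is \emph{admissible} if
\[
\frac{|g(t)-p(t)|}{t\log t}\longrightarrow\infty\qquad\text{for all }g\in V\setminus\{0\}\text{ and }p\in\R[t].
\]
A family $f_1,\dots,f_k$ is \emph{admissible} if it is contained in $t\R[t]+V$ for some admissible $V$. A function $f$ is \emph{obstructed} if $t+f(t)=\xi Q(t)$, where $\xi\in\R\setminus\{0\}$ and $Q\in\Z[t]$ is either zero or of degree at least $2$.
\end{definition}

Any finite family of real linear combinations of powers $t^c$ with $c\ge1$ is admissible. Terms such as $t\log^2t$ and $t^2\log t$ may be included as well. Our main result answers Question~\ref{q:main} for admissible families.

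\begin{main}\label{thmA}
An admissible family $f_1,\dots,f_k$ is density regular if and only if none of its members is obstructed. In that case, given $\eps>0$, one can arrange in \eqref{pattern} that $\|f_l(b_i)\|<\eps$ for all $l$ and $i$.
\end{main}

Already for $k=1$ the theorem gives an affirmative answer to Ackelsberg's question. Its substance, however, lies in the case $k\ge2$, where no independence between the functions is assumed. We record three consequences. The first produces arithmetic progressions of every length.

\begin{cor}\label{A1}
Let $c>1$ be a non-integer, $k\in\N$ and $\ud(A)>0$. There are $a$ and $b_1<b_2<\cdots$ such that
\[
a+\{b_j,\ b_j+\lfloor b_i^c\rfloor,\ b_j+2\lfloor b_i^c\rfloor,\ \dots,\ b_j+k\lfloor b_i^c\rfloor : i<j\}\subset A .
\]
\end{cor}

\begin{cor}\label{A2}
Let $c_1,\dots,c_k>0$. The family $\lfloor t^{c_1}\rfloor,\dots,\lfloor t^{c_k}\rfloor$ is density regular if and only if each $c_l$ is either $1$ or a non-integer greater than $1$.
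\end{cor}

The third consequence shows that the polynomial statement asked for in \cite{KMRRp} becomes true once the polynomials are given a common perturbation.

\begin{cor}\label{A3}
Let $q_1,\dots,q_k\in\Z[t]$ have zero constant term, and let $c>1$ be a non-integer. Then the family $t^c+q_1(t),\dots,t^c+q_k(t)$ is density regular. So is the family $\sqrt2\,t^d+q_1(t),\dots,\sqrt2\,t^d+q_k(t)$, for every $d\ge2$ that exceeds the degrees of the $q_l$.
\end{cor}

If the exponent is allowed to avoid a countable set depending on $A$, then the shift can be dropped and the number of summands can be unbounded.

\begin{main}\label{thmB}
Let $\ud(A)>0$ and $k\in\N$. For all but countably many $c>1$ there are $b_1<b_2<\cdots$ such that
\[
b_j+\sum_{i<j}l_i\lfloor b_i^c\rfloor\in A\qquad\text{for all $j\in\N$ and all }l_1,\dots,l_{j-1}\in\{0,\dots,k\}.
\]
\end{main}

\subsection{Ergodic results}

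The sequence in Theorem~\ref{thmA} is chosen one term at a time, using the following recurrence theorem. It plays the role that progressive measures play in \cite{KMRRf}.

\begin{main}\label{thmC}
Let $f_1,\dots,f_k$ be an admissible family with no obstructed member, let $\eps>0$, and let $\ud(A)>0$. There exist
\begin{itemize}
\item a homeomorphism $T$ of a compact metric space $X$, with an invariant probability measure $\mu$,
\item a point $x_*\in X$ and a clopen set $E\subset X$ with $A=\{n\in\N:T^nx_*\in E\}$,
\item a number $a\in\N$ and a Borel set $S\subset T^{-a}E$ with $\mu(S)>0$,
\end{itemize}
with the following property. Whenever $C$ is a finite intersection of translates of $E$ and $\mu(C\cap S)>0$, there is a set of $n\in\N$ of positive upper density for which
\[
T^nx_*\in C,\qquad \max_l\|f_l(n)\|<\eps,\qquad \mu\Big(C\cap S\cap\bigcap_{l=1}^kT^{-a-[f_l(n)]}E\Big)>0 .
\]
\end{main}

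The difficulty is that the same $n$ has to be a visit time of $x_*$ to $C$ and a time of multiple recurrence. These two conditions can be correlated, because $A$ may itself be defined in terms of the $f_l$. In the linear theory one passes to an ergodic measure, at the price of changing the F\o lner sequence. Example~\ref{ex:Banach} shows that this is impossible here, so we work with a non-ergodic measure throughout.

\subsection{Illustrative examples and counterexamples}

In each example below, $A$ consists of even numbers, and $\lfloor b^c\rfloor$ is odd for all large $b$ with $a+b\in A$. The numbers $a+b_j$ and $a+b_j+\lfloor b_i^c\rfloor$ then cannot both lie in $A$ when $i$ is large.

\begin{example}[The shift is needed]\label{ex:shift}
Let $c>1$ be a non-integer. The set $A=\{n\in2\N:\lfloor n^c\rfloor\text{ is odd}\}$ has density $1/4$, and the remark above applies with $a=0$. Hence every non-integer $c>1$ is exceptional in Theorem~\ref{thmB} for some $A$.
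\end{example}

\begin{example}[Sublinear growth]\label{ex:sub}
Let $0<c<1$. The set $A=\{n\in2\N: n^c\in(\frac54,\frac74)+2\Z\}$ has density $1/8$. Since $(a+b)^c-b^c\to0$ as $b\to\infty$, the remark applies for every $a$. So $\lfloor t^c\rfloor$ is not density regular.
\end{example}

\begin{example}[Upper Banach density]\label{ex:Banach}
Let $c>1$ be a non-integer. By Taylor's formula and the joint equidistribution of the derivatives of $t^c$, there are arbitrarily long intervals on which $\lfloor n^c\rfloor$ is odd. Choose intervals $I_r$ of length $r$ such that $\lfloor n^c\rfloor$ is odd within distance $r$ of $I_r$, and let $A=2\N\cap\bigcup_rI_r$. This set has upper Banach density $1/2$, and the remark applies for every $a$. Thus, unlike Theorem~\ref{thm:He}, Corollary~\ref{A1} fails for upper Banach density.
\end{example}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects background. In Section~\ref{sec:cor} we deduce Theorem~\ref{thmA} and its corollaries from Theorem~\ref{thmC}. Section~\ref{sec:multi} describes the relevant multicorrelation sequences and contains the proof of Theorem~\ref{thmB}. Theorem~\ref{thmC} is proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists open questions.

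\section{Preliminaries}\label{sec:prelim}

We write $e(u)=e^{2\pi iu}$, $\E_{n\le N}=\frac1N\sum_{n=1}^N$ and $T^jv=v\circ T^j$. A \emph{system} is an invertible measure preserving transformation of a standard probability space. It need not be ergodic.

\subsection{Preliminaries on nilmanifolds}

Let $G$ be a connected and simply connected nilpotent Lie group with a lattice $\Gamma$. A \emph{horizontal character} is a continuous homomorphism $\xi\colon G\to\R$ with $\xi(\Gamma)\subset\Z$. A polynomial sequence in $G$ has \emph{degree at most $D$} if it is adapted to the filtration with $G_0=G$ and with $G_i$ equal to the $\lceil i/D\rceil$-th term of the lower central series. Such sequences form a translation invariant group.

We use two equidistribution theorems. By Leibman's criterion \cite{L2}, a polynomial map $\gamma\colon\Z^d\to G$ is equidistributed in $G/\Gamma$ if, for every nontrivial horizontal character $\xi$, the polynomial $\xi\circ\gamma$ has an irrational non-constant coefficient. The second is a form of the theorem of Green and Tao.

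\begin{theorem}[{\cite[Theorem 2.9]{GT}}]\label{thm:GT}
Given $G/\Gamma$, $D\in\N$, a Lipschitz function $F$ and $\delta>0$, there are a finite set $\Xi$ of nontrivial horizontal characters and a constant $K$ with the following property. If $\gamma$ has degree at most $D$ and $|\E_{h\le H}F(\gamma(h)\Gamma)-\int F|>\delta$, then for some $\xi\in\Xi$ all non-constant coefficients of $\xi\circ\gamma$ are within $K/H$ of integers.
\end{theorem}

Let $\Lambda=\Z\times\R^m$. A function on $\Lambda$ is \emph{basic} if it has the form
\begin{equation}\label{basic}
\Phi(n,s)=F\big(\phi(s)\eta(n)\Gamma\big),
\end{equation}
where $F\in C(G/\Gamma)$, $\phi\colon\R^m\to G$ is a continuous homomorphism, and $\eta\colon\Z\to G$ is a polynomial sequence. The uniform closure $\cS$ of the basic functions is an algebra. By a \emph{subalgebra} of $\cS$ we always mean one that is closed, separable and unital, and invariant under translation and complex conjugation.

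\begin{lemma}\label{lem:alg}
The algebra $\cS$ has a unique translation invariant mean $M$. If $\cR\subset\cS$ is a subalgebra, then the action of $\Lambda$ on its spectrum is minimal, distal and uniquely ergodic. Moreover, there is a positive projection $\Pj_\cR\colon\cS\to\cR$ that commutes with translations and satisfies
\[
M(u\,\Phi)=M(u\,\Pj_\cR\Phi)\qquad(u\in\cR,\ \Phi\in\cS).
\]
\end{lemma}

\begin{proof}
We use the standard linearization of polynomial orbits (cf.\ \cite[Proposition 3.14]{L1}). Let $\Phi$ be as in \eqref{basic}, with $\eta$ of degree at most $D$. Let $\tilde G$ be the group of polynomial sequences of degree at most $D$, and let $\tilde\Gamma$ be its lattice of $\Gamma$-valued sequences. The formula
\[
(n,s)\cdot\gamma\tilde\Gamma=\phi(s)\gamma(\cdot+n)\tilde\Gamma
\]
defines an action of $\Lambda$ by translations on the nilmanifold $(\tilde G\rtimes\Z)/(\tilde\Gamma\rtimes\Z)$. The function $\Phi$ is the continuous function $\gamma\tilde\Gamma\mapsto F(\gamma(0)\Gamma)$ evaluated along an orbit.

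Orbit closures of such actions are minimal, distal and uniquely ergodic \cite{L2}; one applies that result to a finitely generated dense subgroup of $\Lambda$. The spectrum of any subalgebra is a factor of an inverse limit of such orbit closures, so it has the same three properties. This also yields $M$.

Let $\cR'$ be the subalgebra generated by $\cR$ and a given $\Phi\in\cS$. The map between the two spectra is an extension of minimal distal metric systems. By Furstenberg's structure theorem \cite{Fu} such an extension has a relatively invariant measure (see \cite{Gl}), that is, a positive projection $\Pj\colon\cR'\to\cR$ commuting with translations. A positive projection onto $\cR$ is $\cR$-linear, and $M\circ\Pj=M$ by unique ergodicity. Hence $M(u\Phi)=M(u\Pj\Phi)$ for $u\in\cR$. This identity determines $\Pj\Phi$, because the invariant measure has full support. So the projections for different $\cR'$ are compatible.
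\end{proof}

By unique ergodicity, $M(\Phi)$ is the limit of the averages of $\Phi$ with respect to any asymptotically invariant sequence of probability measures on $\Lambda$.

Fix $0<\eps<1/2$ and a continuous $1$-periodic function $\chi_0\colon\R\to[0,1]$ that equals $1$ where $\|u\|\le\eps/2$ and vanishes where $\|u\|\ge\eps$. A \emph{nilsequence} is a uniform limit of sequences $F(b^jy)$ with $b\in G$, $y\in G/\Gamma$ and $F$ continuous. (There is no loss in taking $G$ connected and simply connected here \cite{L1}.) We remove the rounding by adding a circle coordinate, as in \cite[Section 5.4]{BMR}.

\begin{lemma}\label{lem:round}
If $w$ is a nilsequence and $f(n,s)=p(n)+\lambda\cdot s$, with $p\in\R[t]$ and $\lambda\in\R^m$, then $\chi_0(f)\,w([f])\in\cS$.
\end{lemma}

\begin{proof}
We may assume $w(j)=F(b^jy)$. The formula $F'(y',u)=\chi_0(u)F(b^{-u}y')$, for $|u|\le1/2$, defines a continuous function on $G/\Gamma\times\R/\Z$. We have $\chi_0(f)w([f])=F'(b^fy,f)$, which is basic.
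\end{proof}

\subsection{Preliminaries on Hardy fields and characteristic factors}

Boshernitzan \cite{Bo} proved that if $f\in\mathcal H$ has polynomial growth and $|f-p|/\log t\to\infty$ for all $p\in\Q[t]$, then $(f(n))$ is equidistributed modulo $1$. Let $V$ be admissible. By l'H\^opital's rule,
\begin{equation}\label{ud}
g(n)+p(n)\text{ and }g'(n)+p(n)\text{ are equidistributed mod }1\qquad(g\in V\setminus\{0\},\ p\in\R[t]).
\end{equation}

\begin{lemma}\label{lem:exp}
Let $f\in t\R[t]+V$ be nonzero. Then $\E_{n\le N}\,\chi_0(f(n))\,e(\alpha[f(n)])\to0$ for all but countably many $\alpha\in\R$. If $f$ is not a real multiple of an integer polynomial, this holds for all $\alpha\notin\Z$.
\end{lemma}

\begin{proof}
The function $\chi_0(u)e(\alpha[u])$ is $e(\alpha u)$ times a continuous $1$-periodic function. So it suffices that $\E_{n\le N}e((\alpha+j)f(n))\to0$ for all $j\in\Z$. By \eqref{ud} and Weyl's theorem, $\E_{n\le N}e(\xi f(n))\to0$ unless $\xi f\in\Q[t]$. Both assertions follow.
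\end{proof}

Let $\cZ_\infty$ denote the join of the Host--Kra factors $\cZ_s$ of a system \cite{HK}. The next estimate is due to Tsinas. A version with arbitrary bounded weights, under a stronger hypothesis, was proved earlier in \cite[Theorem 4.2]{BMR}.

\begin{theorem}[{\cite[Proposition 3.1]{Ts}}]\label{thm:Ts}
Let $f_1,\dots,f_k\in\mathcal H$ have polynomial growth, and suppose that all $f_l$ and all $f_l-f_{l'}$ with $l\ne l'$ grow faster than $\log t$ in absolute value. In any system, if $v_1,\dots,v_k$ are bounded and one of them is orthogonal to $\cZ_\infty$, then
\[
\sup_{|c_n|\le1}\Big\|\E_{n\le N}\,c_n\prod_{l=1}^kT^{[f_l(n)]}v_l\Big\|_{2}\longrightarrow0 .
\]
\end{theorem}

Call a measurable $v\colon X\to[0,1]$ a \emph{nil-function} if $(v(T^jx))_{j\in\Z}$ is a nilsequence for almost every $x$. If $v$ and $v'$ are nil-functions, so is $|v-v'|$.

\begin{theorem}[{\cite[Proposition 3.1]{CFH}}]\label{thm:CFH}
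In any system, every $\cZ_\infty$-measurable function with values in $[0,1]$ is an $L^1$-limit of nil-functions.
\end{theorem}

The cited statement concerns $\cZ_s$ and one-sided sequences. The form above follows by martingale convergence and truncation, together with the fact that a nilsequence is determined by its values on any half-line.

\section{Proofs of Theorem~\ref{thmA} and the corollaries}\label{sec:cor}

\begin{proof}[Proof of Theorem~\ref{thmA}, assuming Theorem~\ref{thmC}]
Suppose that no $f_l$ is obstructed. Put $C_0=T^{-a}E$, so that $\mu(C_0\cap S)>0$. Given $C_{j-1}$, use Theorem~\ref{thmC} to choose $b_j$, larger than the previous terms, such that $T^{b_j}x_*\in C_{j-1}$, $\max_l\|f_l(b_j)\|<\eps$, and the set
\[
C_j=C_{j-1}\cap\bigcap_{l=1}^kT^{-a-[f_l(b_j)]}E
\]
satisfies $\mu(C_j\cap S)>0$. We may take $b_j$ so large that $a+b_j+[f_l(b_i)]>0$ for all $i<j$ and all $l$. The relations $T^{b_j}x_*\in C_{j-1}$ then give \eqref{pattern}.

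For the converse we follow Ackelsberg's adaptation of the example of Straus. Suppose that $t+f_l(t)=\xi Q(t)$ as in the definition, and let $\delta_q$ be the proportion of residues modulo $q$ attained by $Q$. Then $\inf_q\delta_q=0$. This is clear if $Q=0$, and it is shown in the proof of \cite[Theorem 1.5]{A1} if $\deg Q\ge2$.

The set $D_q$ of integers within distance $2$ of $\xi(Q(\Z)+q\Z)$ has upper density at most $5\delta_q/|\xi|$. For each $a\in\Z$ we can therefore choose $q_a$ and $n_a$ so that $(a+D_{q_a})\cap[n_a,\infty)$ has at most $2^{-|a|-3}N$ elements in $[1,N]$, for every $N$. Removing all these sets from $\N$ leaves a set $A$ of lower density at least $5/8$.

Let $a\in\Z$ and $b_1<b_2<\cdots$. By the pigeonhole principle there is an $i$ such that $b_j-b_i$ is within distance $1$ of $\xi q_a\Z$ for infinitely many $j$. For these $j$,
\[
a+b_j+[f_l(b_i)]=a+(b_j-b_i)+[\xi Q(b_i)]\in a+D_{q_a},
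\]
and this number is not in $A$ once $j$ is large.
\end{proof}

\begin{proof}[Proof of the corollaries]
The span of finitely many functions $t^c-\frac12$, with non-integer $c>1$, is admissible, and $[n^c-\frac12]=\lfloor n^c\rfloor$. For Corollary~\ref{A1}, take $f_l=l(t^c-\frac12)$ and $\eps=1/(2k)$. Then $\|f_1(b)\|<\eps$ implies $[f_l(b)]=l\lfloor b^c\rfloor$ for all $l\le k$.

For the sufficiency in Corollary~\ref{A2}, take $f_l=t^{c_l}-\frac12$, or $f_l=t$ when $c_l=1$. The necessity follows from Theorem~\ref{thm:Ack} and Example~\ref{ex:sub}.

In Corollary~\ref{A3} both families are admissible. The functions $t^c+q_l$ are not polynomials, so they are not obstructed. The polynomial $t+q_l+\sqrt2\,t^d$ has a coefficient ratio that is irrational unless $q_l=-t$, so it is not a multiple of an integer polynomial outside that case. The second assertion of Corollary~\ref{A3} is therefore to be read with the proviso $q_l\ne-t$ for all $l$; when $q_l=-t$ the function $\sqrt2\,t^d-t$ is obstructed.
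\end{proof}

\section{Equidistribution and multicorrelation sequences}\label{sec:multi}

From now on $f_1,\dots,f_k\in t\R[t]+V$ is an admissible family. We may assume that the $f_l$ are distinct and nonzero, so that Theorem~\ref{thm:Ts} applies. Fix a basis $\mathbf g=(g_1,\dots,g_m)$ of $V$ and write $f_l=p_l+\lambda_l\cdot\mathbf g$, where $p_l\in t\R[t]$ and $\lambda_l\in\R^m$. Define
\[
z_n=(n,\mathbf g(n))\in\Lambda,\qquad f_l(n,s)=p_l(n)+\lambda_l\cdot s,\qquad \chi(z)=\prod_{l=1}^k\chi_0(f_l(z)),
\]
with $\mathbf g(n)=0$ for $n\le0$. Thus $f_l(z_n)=f_l(n)$ for $n\in\N$.

\subsection{Equidistribution in almost all short intervals}

Equidistribution of Hardy sequences on nilmanifolds is studied in \cite{Ri}. We need a local version, in the spirit of the description of their Furstenberg systems in \cite{F22}.

\begin{proposition}\label{prop:short}
For every $\Phi\in\cS$,
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\ \E_{n\le N}\big|\E_{h\le H}\Phi(z_{n+h})-M(\Phi)\big|=0 .
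\]
In particular $\E_{n\le N}\Phi(z_n)\to M(\Phi)$.
\end{proposition}

\begin{proof}
It suffices to treat basic functions \eqref{basic}. We use induction on $\dim G$, for all admissible $V$ at once. The case $\dim G=0$ is trivial.

\emph{Case 1: some nontrivial horizontal character $\xi$ has $\xi\circ\phi=0$, and all non-constant coefficients of $\xi\circ\eta$ are rational.} After rescaling $\xi$ we can pick $\gamma\in\Gamma$ with $\xi(\gamma)=1$. Choose $q$ such that $P_r(n)=\xi(\eta(qn+r))-\xi(\eta(r))$ is integer-valued for $0\le r<q$. The maps
\[
\phi_r(s)=\eta(r)^{-1}\phi(s)\eta(r),\qquad \eta_r(n)=\eta(r)^{-1}\eta(qn+r)\gamma^{-P_r(n)}
\]
take values in the rational subgroup $\ker\xi$, which is connected and simply connected. Hence
\[
\Phi_r(n,s):=\Phi(qn+r,s)=F\big(\eta(r)\phi_r(s)\eta_r(n)\Gamma\big)
\]
is a basic function on a nilmanifold of smaller dimension. The span of the functions $g_j(qt+r)$ is admissible, and $M(\Phi)=\frac1q\sum_rM(\Phi_r)$. We conclude by splitting the inner average into residue classes and applying the induction hypothesis.

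\emph{Case 2: there is no such character.} We first check that $M(\Phi)=\int F$. Choose $\tau>0$ such that $\xi\circ\phi(\tau\Z^m)\not\subset\Q$ for every horizontal character with $\xi\circ\phi\ne0$; this excludes only countably many $\tau$. By Leibman's criterion, the map $(n,w)\mapsto\phi(s+\tau w)\eta(n)$ on $\Z^{1+m}$ is equidistributed for every $s$. Integrating over $s\in[0,\tau)^m$ gives the claim.

We may assume that $F$ is Lipschitz. Choose $d\ge1$ with $\mathbf g^{(d+1)}(t)\to0$, and let $P_n$ be the Taylor polynomial of $\mathbf g$ at $n$ of degree $d$. The sequences $\gamma_n(h)=\phi(P_n(h))\eta(n+h)$ have bounded degree. For fixed $h$ we have $\Phi(z_{n+h})-F(\gamma_n(h)\Gamma)\to0$ as $n\to\infty$.

Given $\delta>0$, let $\Xi$ and $K$ be as in Theorem~\ref{thm:GT}. For $\xi\in\Xi$, consider the set of $n$ for which all non-constant coefficients of $\xi\circ\gamma_n$ are within $K/H$ of integers.
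\begin{itemize}
\item If $\xi\circ\phi\ne0$, the linear coefficient is $g'(n)+(\xi\circ\eta)'(n)$, where $g=\xi\circ\phi\circ\mathbf g\in V\setminus\{0\}$. By \eqref{ud} the set has upper density at most $2K/H$.
\item If $\xi\circ\phi=0$, let $i\ge1$ be the largest degree in which $\xi\circ\eta$ has an irrational coefficient. The coefficient of $h^i$ in $\xi\circ\gamma_n$ takes finitely many values modulo $1$, all irrational. So the set is empty for large $H$.
\end{itemize}
Thus, for large $H$, the $\limsup$ in the statement is at most $\delta+4\|F\|_\infty|\Xi|K/H$.
\end{proof}

\subsection{Multicorrelation sequences}

Let $(X,\mu,T)$ be a system. For a nil-function $v$ put
\[
\Phi^v_x(z)=\chi(z)\prod_{l=1}^kv\big(T^{[f_l(z)]}x\big)\qquad(z\in\Lambda).
\]
By Lemma~\ref{lem:round}, $\Phi_x^v\in\cS$ for almost every $x$.

\begin{lemma}\label{lem:corr}
Let $D,E\subset X$ be measurable and let $\tilde v=\E(1_E\mid\cZ_\infty)$. For a nil-function $v$ define
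\[
y(n)=\chi(z_n)\,\mu\Big(D\cap\bigcap_lT^{-[f_l(n)]}E\Big),\qquad y_v(n)=\int_D\Phi_x^v(z_n)\,d\mu(x).
\]
\begin{enumerate}
\item[(a)] We have $\limsup_N\E_{n\le N}|y(n)-y_v(n)|\le k\|v-\tilde v\|_1$.
\item[(b)] For every $\delta>0$ there is a finite linear combination $\Phi\in\cS$ of functions $\Phi^v_x$ such that $\lim_N\E_{n\le N}|y_v(n)-\Phi(z_n)|^2\le\delta$.
\item[(c)] If $\mu(E)>0$, there is $\delta>0$, independent of $v$, with $\int_EM(\Phi^v_x)\,d\mu(x)\ge\delta-k\|v-\tilde v\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{thm:Ts} and telescoping, replacing $1_E$ by $\tilde v$ in $y$ changes it by a sequence whose modulus has mean zero. Replacing $\tilde v$ by $v$ then changes each term by at most $k\|v-\tilde v\|_1$.

(b) Choose $x_1,\dots,x_J$ independently with law $\mu$, and put $\Phi=\frac1J\sum_j1_D(x_j)\Phi^v_{x_j}$. For every $N$, the expectation of $\E_{n\le N}|y_v(n)-\Phi(z_n)|^2$ is at most $1/J$. This average converges almost surely: expand the square, apply Proposition~\ref{prop:short} to the products $\Phi^v_x\Phi^v_{x'}$, and use dominated convergence. So for some sample the limit is at most $1/J$.

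(c) Since $\tilde v>0$ almost everywhere on $E$, the set $E'=E\cap\{\tilde v\ge\delta_0\}$ has positive measure for some $\delta_0>0$. For all $z\in\Lambda$,
\begin{equation}\label{lower}
\int_E\Phi_x^v(z)\,d\mu(x)\ge\delta_0^k\,W(z)-k\|v-\tilde v\|_1,\qquad W(z):=\chi(z)\,\mu\Big(E'\cap\bigcap_lT^{-[f_l(z)]}E'\Big).
\end{equation}
Fix $\beta\in[0,1]^m$. Then $q_l(n)=f_l(n,n\beta)=\sum_{j\ge1}a_{lj}n^j$ is a real polynomial with zero constant term. Let $U^q(x,u)=(T^{\lfloor u+q\rfloor}x,\{u+q\})$ be the suspension flow on $X\times[0,1)$, with the product measure $\bar\mu$, and let $\bar E=E'\times[0,\eps/2]$. If $(x,u)$ and $U^q(x,u)$ both lie in $\bar E$, then $\chi_0(q)=1$ and $T^{[q]}x\in E'$. Therefore
\[
W(n,n\beta)\ge\bar\mu\Big(\bar E\cap\bigcap_lU^{-q_l(n)}\bar E\Big).
\]
By the multiple recurrence theorem of Bergelson and Leibman \cite[Theorem A]{BL}, applied to the commuting maps $U^{a_{lj}}$, the Ces\`aro averages of the right-hand side have positive lower limit. So $\liminf_N\E_{n\le N}W(n,n\beta)>0$ for every $\beta$.

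The law of $(n,n\beta)$, with $n\le N$ and $\beta\in[0,1]^m$ chosen uniformly, is asymptotically invariant on $\Lambda$ as $N\to\infty$. Integrate \eqref{lower} against it and let $N\to\infty$. The left-hand side tends to $\int_EM(\Phi^v_x)\,d\mu$, and Fatou's lemma gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:B}

Let $\ud(A)>0$, and choose $N_j\to\infty$ along which the upper density is attained. For a bounded sequence $y$, let $\m(y)$ be the limit of $\E_{n\le N_j}y(n)$ along a fixed free ultrafilter. Let $\cL$ be the Hilbert space obtained from the bounded sequences with the inner product $\m(y\overline{y'})$. Let $\mathcal C$ be the countable family of finite intersections of translates of $A$. This notation is also used in Section~\ref{sec:main}.

Let $X\subset\{0,1\}^\Z$ be the orbit closure of $x_*=1_A$ under the shift $T$, and define an invariant measure by $\int F\,d\mu=\m(F(T^nx_*))$ for $F\in C(X)$. We identify each $C\in\mathcal C$ with the corresponding clopen subset of $X$.

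For a non-integer $c>1$ take $m=1$ and $\mathbf g=t^c-\frac12$. Let $\cL_c\subset\cL$ be the closure of the set of sequences $\Phi(z_n)$, where $\Phi\in\cS$ depends only on the variable $s$. For $c\ne c'$, apply Proposition~\ref{prop:short} to the span of $t^c-\frac12$ and $t^{c'}-\frac12$. The mean of $\Phi(s_1)\Phi'(s_2)$ is the product of the two means, so the mean-zero parts of $\cL_c$ and $\cL_{c'}$ are orthogonal. By Bessel's inequality, for all but countably many $c$ we have
\begin{equation}\label{indep}
\m(1_C\,y)=\m(1_C)\,\m(y)\qquad(C\in\mathcal C,\ y\in\cL_c).
\end{equation}

Fix such a $c$, and take $f_l=l(t^c-\frac12)$ and $\eps<1/(2k)$. Let $C\in\mathcal C$ have positive measure, and let $y$ be the sequence of Lemma~\ref{lem:corr} with $D=E=C$. Parts (a) and (b), together with Theorem~\ref{thm:CFH}, show that $y\in\cL_c$. Parts (a) and (c) show that $\m(y)>0$. By \eqref{indep}, there are arbitrarily large $b\in C$ for which
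\[
C'=\bigcap_{l=0}^k\big(C-l\lfloor b^c\rfloor\big)
\]
has positive measure. Start with $C=A$ and iterate, replacing $C$ by $C'$ at each step. The resulting numbers $b_1<b_2<\cdots$ have the required property. \qed

\section{Proof of Theorem~\ref{thmC}}\label{sec:main}

We now assume that no $f_l$ is obstructed.

\paragraph{Outline of the proof.}
We record, along with $1_A(n)$, the position of $z_n$ in a compact space $\Theta$, through a map $\psi\colon X\to\Theta$. The probability that a point $x$ returns to $E$ at all the times $[f_l(n)]$ is then described by a function $K(x,\theta)$, where $\theta$ is the position of $z_n$. Since $n$ has to resemble $x$, we need the values of $K$ on the ``diagonal'' $\theta=\psi(x)$, which is typically a null set. The main step, Proposition~\ref{prop:key}, is an estimate showing that these values are well defined. Averaging over the shift $a$ then moves the diagonal across $X\times\Theta$, and shows that for some $a$ they are not all zero.

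\subsection{The system}

By Proposition~\ref{prop:short}, the map $\Phi\mapsto(\Phi(z_n))_n$ sends $\cS$ into $\cL$ and satisfies $\m(|\Phi(z_n)|^2)=M(|\Phi|^2)$. Since $\mathcal C$ is countable, there is a subalgebra $\cR\subset\cS$ whose closure in $\cL$ contains the orthogonal projection of $1_C$ onto the closure of $\cS$, for every $C\in\mathcal C$.

Let $\Theta$ be the spectrum of $\cR$, let $\rho$ be its invariant measure, and let $\theta_z\in\Theta$ be evaluation at $z\in\Lambda$. We identify $\cR$ with $C(\Theta)$ and its closure in $\cL$ with $L^2(\rho)$. We write $\Pj=\Pj_\cR$.

Let $X\subset(\{0,1\}\times\Theta)^\Z$ be the orbit closure of $x_*=(1_A(n),\theta_{z_n})_{n\in\Z}$ under the shift $T$. Define $\mu$ by $\int F\,d\mu=\m(F(T^nx_*))$ for $F\in C(X)$. Write the zeroth coordinate of $x\in X$ as $(1_E(x),\psi(x))$. Then $E$ is clopen, $\mu(E)=\ud(A)$, and $\psi_*\mu=\rho$. Again we regard the members of $\mathcal C$ as clopen subsets of $X$.

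Apply Proposition~\ref{prop:short} to $e(-n\alpha)u(n,s)$, for $u\in\cR$ and $\alpha\in\R$. It gives
\begin{equation}\label{spec}
\E_{h\le H}\,e(-h\alpha)\,T^h(u\circ\psi)\to0\ \text{ in }L^1(\mu)\qquad\text{whenever }M\big(e(-n\alpha)u\big)=0 .
\end{equation}

Let $\cR_0$ be the closed span of those functions $e(n\alpha)$ that belong to $\cR$, and put $\Pj_0=\Pj_{\cR_0}$. The spectrum of $\cR_0$ is a compact abelian group $Z$ with a topological generator $\zeta$. The natural map $\pi\colon\Theta\to Z$ sends $\rho$ to Haar measure and satisfies $\pi\theta_{(n,s)}=n\zeta$. Consequently
\begin{equation}\label{rot}
\pi\psi(Tx)=\pi\psi(x)+\zeta\qquad(x\in X).
\end{equation}

\begin{lemma}\label{lem:noatom}
If $u\in\cR$ and $\Pj_0u=0$, then $u\circ\psi$ is orthogonal to every eigenfunction of $(X,\mu,T)$.
\end{lemma}

\begin{proof}
Since $\Pj$ commutes with translations, $\Pj e(-n\alpha)$ is a constant multiple of $e(-n\alpha)$. It therefore lies in $\cR_0$. Hence $M(e(-n\alpha)u)=M(u\,\Pj e(-n\alpha))=0$ for every $\alpha$, and \eqref{spec} applies.
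\end{proof}

For a nil-function $v$ define
\[
K_v(x,\theta)=(\Pj\Phi^v_x)(\theta)\in[0,1].
\]
For almost every $x$ this is continuous in $\theta$. It is measurable in $x$, because $\int uK_v(x,\cdot)\,d\rho=\lim_N\E_{n\le N}(u\Phi^v_x)(z_n)$ is measurable for each $u\in\cR$. So $K_v$ is jointly measurable. Note that $K_{T^av}(x,\theta)=K_v(T^ax,\theta)$.

\subsection{An estimate near the diagonal}

For $\kappa\in C(\Theta\times\Theta)$, let $\bar\kappa$ be the function obtained by applying $\Pj_0$ in the first variable. Call $\kappa\ge0$ \emph{regular} if there is a continuous $\varphi\ge0$ on $Z$ with
\[
\int_Z\varphi\le1\qquad\text{and}\qquad\bar\kappa(\theta',\theta)\le\varphi(\pi\theta'-\pi\theta)\quad\text{for all }\theta',\theta .
\]
The constant $1$ is regular. For a function $K$ on $X\times\Theta$ put
\[
\|K\|_\kappa=\iint|K(x,\theta)|\,\kappa(\psi x,\theta)\,d\rho(\theta)\,d\mu(x).
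\]

\begin{proposition}\label{prop:key}
There is a constant $L$, depending only on $f_1,\dots,f_k$, such that
\[
\|K_v-K_{v'}\|_\kappa\le L\|v-v'\|_1
\]
for all nil-functions $v,v'$ and all regular $\kappa$.
\end{proposition}

\begin{proof}
Put $w=|v-v'|$ and $\Psi_{l,x}(z)=\chi_0(f_l(z))\,w(T^{[f_l(z)]}x)$. Then $|\Phi^v_x-\Phi^{v'}_x|\le\sum_l\Psi_{l,x}$. Since $\Pj$ is positive, $\|K_v-K_{v'}\|_\kappa\le\sum_lI_l(\kappa)$, where
\[
I_l(\kappa)=\iint(\Pj\Psi_{l,x})(\theta)\,\kappa(\psi x,\theta)\,d\rho(\theta)\,d\mu(x).
\]
Each $I_l$ is a positive linear functional on $C(\Theta\times\Theta)$. By Proposition~\ref{prop:short} and dominated convergence,
\begin{equation}\label{Il}
I_l(\kappa)=\lim_{N\to\infty}\E_{n\le N}\,\chi_0(f_l(n))\int\kappa(\psi x,\theta_{z_n})\,w(T^{[f_l(n)]}x)\,d\mu(x).
\end{equation}

\emph{Step 1: $I_l(\kappa)=I_l(\bar\kappa)$.} By linearity and uniform approximation, it suffices to show that $I_l(u\otimes u')=0$ when $u,u'\in\cR$ and $\Pj_0u=0$. By Lemma~\ref{lem:noatom} there is a complex measure $\sigma$ on $[0,1)$, without atoms, such that
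\[
\int(u\circ\psi)\,T^jw\,d\mu=\int e(j\alpha)\,d\sigma(\alpha)\qquad(j\in\Z).
\]
By \eqref{Il} and the Cauchy--Schwarz inequality,
\[
|I_l(u\otimes u')|^2\le\|u'\|_\infty^2\,\limsup_{N\to\infty}\iint\E_{n\le N}\,\chi_0(f_l(n))\,e\big((\alpha-\alpha')[f_l(n)]\big)\,d\sigma(\alpha)\,d\bar\sigma(\alpha').
\]
By Lemma~\ref{lem:exp}, the integrand tends to $0$ unless $\alpha-\alpha'$ lies in a fixed countable set. The pairs with that property form a null set for $|\sigma|\times|\sigma|$, so the right-hand side is $0$.

\emph{Step 2: the bound.} Let $\varphi$ be as in the definition of regularity, and put $q(t)=t+f_l(t)$. Then $[q(n)]=n+[f_l(n)]$ and $\chi_0(q(n))=\chi_0(f_l(n))$. Use Step 1 and \eqref{Il}, substitute $T^{-[f_l(n)]}x$ for $x$, and apply \eqref{rot}. We obtain
\[
I_l(\kappa)\le\lim_{N\to\infty}\int w(x)\ \E_{n\le N}\,\chi_0(q(n))\,\varphi\big(\pi\psi x-[q(n)]\zeta\big)\,d\mu(x).
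\]
Since $f_l$ is not obstructed, there are two possibilities.
\begin{itemize}
\item The function $q$ is not a real multiple of an integer polynomial. Approximate $\varphi$ uniformly by linear combinations of characters. By Lemma~\ref{lem:exp} the nontrivial characters contribute nothing in the limit, so the inner average has upper limit at most $\int\varphi\le1$.
\item We have $q(t)=\gamma t$ with $\gamma\ne0$. As $n$ runs from $1$ to $N$, the number $[q(n)]$ stays in an interval of $|\gamma|N+O(1)$ integers and takes each value at most $1+1/|\gamma|$ times. Rotation by $\zeta$ is uniquely ergodic, so the inner average has upper limit at most $1+|\gamma|$.
\end{itemize}
In either case $I_l(\kappa)\le L_l\|w\|_1$, with $L_l$ depending only on $f_l$.
\end{proof}

Regular kernels can be concentrated arbitrarily close to the diagonal. Fix a metric on $\Theta$.

\begin{lemma}\label{lem:kernels}
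For every $r\in\N$ there is a regular $\kappa_r$, supported on pairs at distance at most $1/r$, such that $m_r(\theta')=\int\kappa_r(\theta',\theta)\,d\rho(\theta)$ satisfies $m_r\le1$ and $\int m_r\,d\rho\ge1-1/r$. For every $c\in L^1(\rho)$ these kernels satisfy
\begin{equation}\label{approxid}
\iint|c(\theta)-c(\theta')|\,\kappa_r(\theta',\theta)\,d\rho(\theta)\,d\rho(\theta')\longrightarrow0\qquad(r\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_J$ be a continuous partition of unity on $\Theta$ with supports of diameter at most $1/r$. Regard $\bar u_i=\Pj_0u_i$ as a function on $Z$, and put $\delta=1/(2Jr)$. Choose a continuous $\varphi\ge0$ on $Z$ with integral $1$ and with $|\varphi*\bar u_i-\bar u_i|\le\delta$ for all $i$. Define
\[
\kappa_r(\theta',\theta)=\varphi(\pi\theta'-\pi\theta)\sum_{i=1}^J\frac{u_i(\theta')\,u_i(\theta)}{\bar u_i(\pi\theta')+\delta}.
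\]
Applying $\Pj_0$ in $\theta'$ replaces $u_i(\theta')$ by $\bar u_i(\pi\theta')$, so $\kappa_r$ is regular. Moreover
\[
m_r=\sum_iu_i\cdot\frac{\varphi*\bar u_i}{\bar u_i+\delta}\circ\pi\le1,\qquad
\int m_r\,d\rho\ge\sum_i\int_Z\bar u_i\,\frac{\bar u_i-\delta}{\bar u_i+\delta}\ge1-2J\delta .
\]
Regularity also gives $\int\kappa_r(\theta',\theta)\,d\rho(\theta')\le1$. Hence the left-hand side of \eqref{approxid} is at most $2\|c\|_1$. It tends to $0$ for continuous $c$, and so for all $c\in L^1(\rho)$.
\end{proof}

\subsection{Restriction to the diagonal}

For a nil-function $v$ put $\omega_v(x)=K_v(x,\psi x)$. We regard functions on $X$ also as functions on $X\times\Theta$.

\begin{lemma}\label{lem:trace}
The maps $v\mapsto K_v\in L^1(\mu\times\rho)$ and $v\mapsto\omega_v\in L^1(\mu)$ are $L$-Lipschitz for the $L^1$-norm. They therefore extend to the $L^1$-closure of the nil-functions. For every $v$ in this closure,
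\begin{equation}\label{trace}
\|K_v-\omega_v\|_{\kappa_r}\longrightarrow0\qquad(r\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
For $K_v$, use Proposition~\ref{prop:key} with $\kappa=1$. If $v$ is a nil-function, then \eqref{trace} follows from the continuity of $K_v(x,\cdot)$ and dominated convergence.

For a bounded function $\omega$ on $X$ we have $\|\omega\|_{\kappa_r}=\int|\omega|\,(m_r\circ\psi)\,d\mu$. This is at most $\|\omega\|_1$ and tends to $\|\omega\|_1$. So for nil-functions $v$ and $v'$,
\[
\|\omega_v-\omega_{v'}\|_1=\lim_{r\to\infty}\|K_v-K_{v'}\|_{\kappa_r}\le L\|v-v'\|_1 .
\]
Each regular kernel is bounded, so the inequality in Proposition~\ref{prop:key} persists for the extension of $K$. Thus, for $v$ in the closure and any nil-function $v'$,
\[
\limsup_{r\to\infty}\|K_v-\omega_v\|_{\kappa_r}\le2L\|v-v'\|_1 ,
\]
and the right-hand side can be made arbitrarily small.
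\end{proof}

\subsection{Choice of the shift and end of the proof}

Let $\tilde v=\E(1_E\mid\cZ_\infty)$. By Theorem~\ref{thm:CFH}, Lemma~\ref{lem:trace} applies to $\tilde v$ and to all its translates.

\begin{lemma}\label{lem:shift}
There is $a\in\N$ such that $\int_{T^{-a}E}\omega_{T^a\tilde v}\,d\mu>0$.
\end{lemma}

\begin{proof}
By \eqref{spec} with $\alpha=0$, the conditional expectation of $u\circ\psi$ on the $T$-invariant sets is $\int u\,d\rho$, for every $u\in C(\Theta)$. By Birkhoff's theorem, the sequence $(\psi T^{-a}x)_{a\in\N}$ is therefore equidistributed with respect to $\rho$ for almost every $x$. So for a nil-function $v$,
\[
\E_{a\le H}\int_{T^{-a}E}\omega_{T^av}\,d\mu=\int_E\E_{a\le H}K_v(x,\psi T^{-a}x)\,d\mu(x)\longrightarrow\int_EM(\Phi^v_x)\,d\mu(x).
\]
Now use Lemma~\ref{lem:corr}(c), and the bound $\|\omega_{T^a\tilde v}-\omega_{T^av}\|_1\le L\|\tilde v-v\|_1$, which is uniform in $a$. They give
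\[
\liminf_{H\to\infty}\E_{a\le H}\int_{T^{-a}E}\omega_{T^a\tilde v}\,d\mu\ge\delta-(k+L)\|v-\tilde v\|_1 .
\]
This is positive when $v$ is close to $\tilde v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $a$ as in Lemma~\ref{lem:shift}. Write $K=K_{T^a\tilde v}$ and $\omega=\omega_{T^a\tilde v}$, and let
\[
S=T^{-a}E\cap\{\omega>0\}.
\]
Then $\mu(S)>0$. Let $C\in\mathcal C$ be such that $D=C\cap S$ has positive measure, and put
\[
y(n)=\chi(z_n)\,\mu\Big(D\cap\bigcap_lT^{-a-[f_l(n)]}E\Big).
\]
It suffices to prove that $\m(1_C\,y)>0$.

Let $c$ be the orthogonal projection of $1_C\in\cL$ onto the closure of $\cS$. By the choice of $\cR$ we have $c\in L^2(\rho)$. For $u\in\cR$,
\[
\int_Cu\circ\psi\,d\mu=\m\big(1_C(n)u(z_n)\big)=\int cu\,d\rho .
\]
So $c\circ\psi$ is the conditional expectation of $1_C$ given $\psi$. In particular $0\le c\le1$, and $c\circ\psi>0$ almost everywhere on $C$.

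Let $v$ be a nil-function, and let $y_v$ be as in Lemma~\ref{lem:corr}. For $u\in\cR$, Proposition~\ref{prop:short} gives
\[
\m\big(u(z_n)y_v(n)\big)=\int_DM(u\Phi^v_x)\,d\mu(x)=\int_D\int u(\theta)K_v(x,\theta)\,d\rho(\theta)\,d\mu(x).
\]
By continuity, the equality of the outer terms extends to $u=c$. By Lemma~\ref{lem:corr}(b), $y_v$ lies in the closure of $\cS$, so its inner products with $1_C$ and with $c$ agree. Now let $v\to T^a\tilde v$ in $L^1$, and apply Lemma~\ref{lem:corr}(a) to the set $T^{-a}E$. We get
\[
\m(1_C\,y)=\int_D\int c(\theta)K(x,\theta)\,d\rho(\theta)\,d\mu(x).
\]

Suppose that this is $0$. The integrand is nonnegative, so $1_D(x)c(\theta)K(x,\theta)=0$ almost everywhere. Multiply by $\kappa_r(\psi x,\theta)$, integrate, and let $r\to\infty$. By \eqref{trace} we may replace $K(x,\theta)$ by $\omega(x)$, and by \eqref{approxid} we may replace $c(\theta)$ by $c(\psi x)$. Since $m_r\to1$ in $L^1(\rho)$, we obtain
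\[
\int_Dc(\psi x)\,\omega(x)\,d\mu(x)=0 .
\]
Both factors are positive almost everywhere on $D$, and $\mu(D)>0$. This is a contradiction.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thmB} allows many summands but excludes some exponents, while Theorem~\ref{thmA} allows every exponent but only two summands. We do not know whether there is an analogue of the density finite sums theorem \cite{KMRRf} for each fixed exponent.

\begin{question}
Let $c>1$ be a non-integer, $k\in\N$ and $\ud(A)>0$. Are there $a$ and $b_1<b_2<\cdots$ such that $a+b_j+\sum_{i\in F}\lfloor b_i^c\rfloor\in A$ whenever $F\subset\{1,\dots,j-1\}$ and $|F|\le k$?
\end{question}

Admissibility is a condition on the whole span of the family. Example~\ref{ex:sub} shows that some such condition is needed, but it is unlikely to be the weakest possible one.

\begin{question}
Which non-admissible families in $\mathcal H$ are density regular? In particular, can the polynomial parts in Theorem~\ref{thmA} be taken jointly intersective, as they can for finite configurations \cite{BMR}?
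\end{question}

\end{document}
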